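\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\St}{St}
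\DeclareMathOperator{\GH}{GH}

\title{Ooguri--Vafa-like model geometries\\ by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fredrickson and Zimet that the
Gaiotto--Moore--Neitzke integral formula, for finitely many mutually local
charges, defines a hyper-K\"ahler structure extending across the singular
fibers. We present the whole model as one torus quotient built from copies of
the Ooguri--Vafa space. Smoothness then follows from a single one-variable
integral, and nondegeneracy from a minimum principle and pointwise linear
algebra. The presentation also shows exactly when the model has orbifold points,
which corrects the original statement for non-unimodular lattices.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the main theorem of Fredrickson and Zimet
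\cite[\S5]{FZ}. Its input is a torus fibration $\M'$ over the complement of a
divisor $\B''\subset\B$, together with finitely many mutually local ``light''
charges on an open set $U\subset\B$. The integral formula of Gaiotto, Moore and
Neitzke \cite{GMN} turns these into a family of closed $2$-forms
\begin{equation}\label{eq:family}
\varpi(\zeta)=-\frac{i}{2\zeta}\,\omega_++\omega_3-\frac{i\zeta}{2}\,\overline{\omega_+},
\qquad \omega_+=\omega_1+i\omega_2,\quad \zeta\in\CC^\times,
\end{equation}
on the part $\M'_U$ of $\M'$ over $U$. The theorem says that, under the
assumptions recalled in \S\ref{sec:ass}, this family extends over the singular
fibers to a hyper-K\"ahler structure on a space $\M_U$. The conclusion holds over
the given set $U$, with no shrinking and no small parameter. We prove it in this
form as Theorem~\ref{thm:main}.

\bigskip
\noindent\textbf{Models.}
These geometries go back to Ooguri--Vafa \cite{OV} and Seiberg--Shenker
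\cite{SS}. Gross--Wilson \cite[\S3]{GW} treat the four-dimensional model
rigorously. Its derivation from the integral formula is in \cite[\S4]{GMN}, and
Garza \cite{Garza} studies its extension over the nodal fiber from that point of
view. In higher rank, Dancer \cite[\S7]{Dancer} gives periodic hypertoric
examples, and Cort\'es--Tulli \cite[Theorem 3.13]{CT} give a twistor-free
criterion for the forms to be pseudo-hyper-K\"ahler away from the singular
fibers. The only treatment of the full statement that we know of is \cite{FZ}.

\bigskip
\noindent\textbf{Method.}
Fredrickson and Zimet verify the hypotheses of a twistor theorem. This requires
Darboux coordinates and their Jacobians, once for $\zeta\in\CC^\times$ and again
for $\zeta=0$. To cross the singular fibers they expand in Bessel functions,
apply Poisson resummation, compare with a generalized Taub--NUT metric, and take
limits of the Jacobians. Three observations replace all of these steps.
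\begin{enumerate}[(1)]
\item The light charges contribute additively. Thus $\M_U$ is a torus quotient of
a submanifold of a product, with one smooth background factor and one Ooguri--Vafa
factor for each light charge, and $\varpi$ pulls back to a sum. Smoothness
becomes a question about a single $4$-manifold.
\item On that $4$-manifold, one substitution in the integral shows that the pole
of $1/(e^x-1)$ at $x=0$ produces flat $\CC^2$. Everything else is the pullback
of a smooth form by the Hopf map.
\item The Hopf map has zero differential at the origin. At each point of $\M_U$
the family is therefore \emph{exactly} a direct sum of flat blocks and a finite
Gibbons--Hawking block, and no limit has to be taken.
\end{enumerate}

Several ingredients are borrowed. Reductions of powers of the Ooguri--Vafa space
are due to Hausel and Proudfoot; see \cite{MW,DMS}. Attaching such factors to a
background is modeled on the modification of Dancer--Swann \cite{DS}. Our
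factors may be indefinite or degenerate, so the hyper-K\"ahler quotient theorem
does not apply to them, and (3) takes its place. The contour manipulation in
Proposition~\ref{prop:OV} follows \cite{GMN,FZ}, and Lemma~\ref{lem:GH} is the
familiar algebra of the Gibbons--Hawking ansatz \cite{PP}. Proving positivity by
a minimum principle is an idea of \cite{GW,FZ}. Our version needs a weaker
hypothesis, and it also applies on the singular set, where (3) requires it.

Beyond textbook facts, we quote only the following.

\begin{lem}[Hitchin {\cite[Lemma 6.8]{Hitchin}}]
Let $g$ be a Riemannian metric, and let $J_1,J_2,J_3$ be $g$-orthogonal almost
complex structures obeying the quaternion relations. If the three forms
$\omega_k=g(J_k\cdot,\cdot)$ are closed, then $(g,J_1,J_2,J_3)$ is
hyper-K\"ahler.
\end{lem}

\begin{defn}
For complex covectors $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$, let
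$\St(\alpha,\beta)$ be the family \eqref{eq:family} with
\[
4\pi\omega_+=\sum_j\alpha_j\wedge\beta_j,\qquad
4\pi\omega_3=\frac i2\sum_j(\alpha_j\wedge\bar\alpha_j+\beta_j\wedge\bar\beta_j).
\]
A family is \emph{standard} at a point if it equals some $\St(\alpha,\beta)$
there, where the real and imaginary parts of the $\alpha_j,\beta_j$ are a basis
of the cotangent space.
\end{defn}

\begin{cor}\label{cor:criterion}
A smooth closed family that is standard at every point defines a hyper-K\"ahler
structure.
\end{cor}
\begin{proof}
On each tangent space, $\omega_1,\omega_2,\omega_3$ are the K\"ahler forms of
Euclidean $\mathbb H^n$. The tensors $J_3=\omega_2^{-1}\omega_1$ (and
cyclically) and $g=\omega_3(\cdot,J_3\cdot)$ are smooth because the forms are.
Hitchin's lemma now applies.
\end{proof}

\noindent\textbf{Non-unimodular lattices.}
In \cite{FZ}, $\M_U$ is asserted to be a manifold for every integral pairing.
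Taken literally this fails: Example~\ref{ex:p} satisfies all of the assumptions
and has a point modeled on $\CC^2/\ZZ_p$. We prove the theorem for every
pairing, with $\M_U$ an orbifold whose local groups we compute. These groups are
trivial in the unimodular setting of \cite{FZ}. They are also trivial after the
relabeling of magnetic angles by which \cite{FZ} interprets the non-unimodular
case (Remark~\ref{rem:primitive}). Both readings of the original theorem are
thus covered.

\subsubsection*{Outline/Key Results}
\begin{itemize}
\item In \S\ref{sec:setup} and \S\ref{sec:ass}, we recall the data and the
assumptions, and check that special coordinates persist across $\B''$.
\item In \S\ref{sec:smooth}, we construct $\M_U$ and prove the two analytic
facts that we need, Lemma~\ref{lem:T} and Proposition~\ref{prop:pos}.
\item In \S\ref{sec:model}, we evaluate the integral formula in rank one, add up
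the contributions, and prove Theorem~\ref{thm:main}.
\end{itemize}

\section{Set up}\label{sec:setup}

We keep the labels and normalizations of \cite{FZ}, and write
$\TT=\RR/2\pi\ZZ$. The data are:
\begin{enumerate}[(D1)]
\item A complex $r$-manifold $\B$ and a divisor $\B''$, with complement $\B'$.
\item Local systems of lattices $0\to\Gamma_f\to\hG\to\Gamma\to0$ on $\B'$,
where $\Gamma_f$ is constant and $\Gamma$ has rank $2r$.
\item A flat, integral, antisymmetric pairing $\avg{\,,}$ on $\hG$ with radical
$\Gamma_f$.
\item A holomorphic family of homomorphisms $Z:\hG\to\CC$, constant on
$\Gamma_f$, for which $\avg{dZ\wedge dZ}=0$ and $\avg{dZ\wedge d\bar Z}$ is
K\"ahler.
\item A homomorphism $\theta_f:\Gamma_f\to\TT$.
\item An even function $\Omega:\hG\to\mathbb Q$.
\end{enumerate}

\noindent\underline{Notation:} Take $e_i,m_i\in\hG\otimes\RR$, $1\le i\le r$,
with $\avg{m_i,e_j}=\delta_{ij}$ and $\avg{e_i,e_j}=\avg{m_i,m_j}=0$. The
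pairing of two $\Gamma^*\otimes\CC$-valued $1$-forms is
\begin{equation}\label{eq:pairing}
\avg{A\wedge A'}=\sum_i(A_{m_i}\wedge A'_{e_i}-A_{e_i}\wedge A'_{m_i}).
\end{equation}
It is independent of the choice. We will not need integral bases for the proof.

\begin{constr}[$\M'$]
The fiber $\M'_u$ of the torus bundle $\M'\to\B'$ consists of the maps
$\theta:\hG_u\to\TT$ that extend $\theta_f$ and satisfy
$\theta_{\gamma+\delta}=\theta_\gamma+\theta_\delta+\pi\avg{\gamma,\delta}$.
The form $d\theta_\delta$ is linear in $\delta$ and vanishes for
$\delta\in\Gamma_f$. The semi-flat coordinates are
\[
\X^{\rm sf}_\delta(\zeta)=\exp\left(Z_\delta/\zeta+i\theta_\delta+\zeta\bar Z_\delta\right).
\]
\end{constr}

\section{Assumptions near $\B''$}\label{sec:ass}

Fix a connected open set $U\subset\B$, put $U^*=U\cap\B'$, and fix $u_*\in U^*$.
Define
\[
z_D(z)=\frac{z}{2\pi i}\left(\log\frac z\pi-1\right),\qquad
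\kappa(z)=\frac{\sqrt{\pi/|z|}}{e^{2|z|}-1}.
\]
\begin{enumerate}[({A}1)]
\item Over $U^*$ there are constant sublattices
$\hG_{\rm light}\subset\hG_{\rm local}\subset\hG$, and $\hG_{\rm local}$ is the
annihilator of $\hG_{\rm light}$ under the pairing.
\item On $\hG_{\rm light}$ the function $\Omega$ is independent of $u$ and has
finite support. We write this support as $P\sqcup(-P)$.
\item The functions $Z_\delta$, $\delta\in\hG_{\rm local}$, extend
holomorphically to $U$, and their differentials span every holomorphic cotangent
space. Moreover $U\cap\B''=\bigcup_{\gamma\in P}\{Z_\gamma=0\}$.
\item For $\delta\in\hG_{u_*}$,
\begin{equation}\label{eq:Z}
Z_\delta=\tilde Z_\delta+\sum_{\gamma\in P}\avg{\delta,\gamma}\,z_D(Z_\gamma)
\end{equation}
with $\tilde Z_\delta$ holomorphic on $U$. Branches of $\arg Z_\gamma$ are fixed
at $u_*$ and continued together with $\delta$. Correspondingly, transport around
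a loop on which $Z_\gamma$ has winding number $n_\gamma$ is
\begin{equation}\label{eq:mono}
\delta\mapsto\delta+\sum_{\gamma\in P}n_\gamma\avg{\delta,\gamma}\gamma.
\end{equation}
\item $\Omega=1$ on $P$. For each $u\in U$ and each character
$\psi:\hG_{\rm light}\to\TT$ that agrees with $\theta_f$ on
$\hG_{\rm light}\cap\Gamma_f$, the elements of
\[
S(u,\psi)=\{\gamma\in P: Z_\gamma(u)=0,\ \psi_\gamma=0\}
\]
project to a basis of a primitive sublattice of $\Gamma_{\rm light}$, the image
of $\hG_{\rm light}$ in $\Gamma$.
\item The form
$\avg{dZ\wedge d\bar Z}-\frac i\pi\sum_{\gamma\in P}\kappa(Z_\gamma)\,dZ_\gamma\wedge d\bar Z_\gamma$
is positive on an open set $U'\subset U^*$. Every point of $U$ lies on a compact
connected complex submanifold $D\subset U$ with nonempty boundary
$\partial D\subset U'$.
\end{enumerate}

\begin{rem}[Comparison with \cite{FZ}]
We have combined the terms $\pm\gamma$, which only redefines $\tilde Z$. The
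monodromy \eqref{eq:mono} is recorded in \cite{FZ} as a remark attached to (A4),
and is used there to define $\M_U$. The submanifold $D$ is called closed in
\cite{FZ}; the maximum principle argument there takes this to mean compact. That
paper also requires $Z$ to be constant along $D$ on a corank one sublattice of
$\hG_{\rm light}$. We do not need this condition.
\end{rem}

\noindent\underline{Notation:} A \emph{frame} is a choice of $e_i,m_i$ at $u_*$,
as in \eqref{eq:pairing}, such that $\hG_{\rm light}$ lies in the real span of
$\Gamma_f$ and the $e_i$. Since $\hG_{\rm light}$ is isotropic, frames exist, and
by (A5) any set $S(u,\psi)$ can be taken to be $\{e_1,\dots,e_k\}$. Each $e_i$
lies in $\hG_{\rm local}\otimes\RR$, so $a_i=Z_{e_i}$ is holomorphic on $U$. For
$\gamma\in P$, let $c_\gamma\in\RR^r$ have entries
$c_{\gamma,i}=\avg{m_i,\gamma}$. Then $\gamma\equiv\sum_ic_{\gamma,i}e_i$ modulo
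$\Gamma_f\otimes\RR$.

\begin{lem}[Special coordinates]\label{lem:coords}
In any frame, the $a_i$ are local coordinates at every point of $U$, and
$d\tilde Z_{m_i}=\sum_j\tilde\tau_{ij}\,da_j$ for a symmetric matrix $\tilde\tau$
that is holomorphic on $U$.
\end{lem}
\begin{proof}
On $U^*$, a vector killed by all of the $da_i$ is null for
$\avg{dZ\wedge d\bar Z}$, hence zero. So the $a_i$ are local coordinates there,
and we may write $dZ_{m_i}=\sum_j\tau_{ij}da_j$. By (D4), $\tau$ is symmetric and
$\avg{dZ\wedge d\bar Z}=2i\sum\Imag\tau_{ij}\,da_i\wedge d\bar a_j$ with
$\Imag\tau>0$. By Cramer's rule $\tilde\tau$ is meromorphic on $U$, and
\eqref{eq:Z} gives
\begin{equation}\label{eq:tau}
\tau=\tilde\tau+\frac1{2\pi i}\sum_{\gamma\in P}c_\gamma c_\gamma^T\log\frac{Z_\gamma}\pi .
\end{equation}
Hence $\tilde\tau$ is symmetric, and
$\Imag v^T\tilde\tau v\ge\frac1{2\pi}\sum(c_\gamma\cdot v)^2\log|Z_\gamma/\pi|$
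for $v\in\RR^r$. Suppose that $v^T\tilde\tau v$ had a polar divisor. On a generic
small disc through it, with coordinate $\sigma$, the imaginary part would be at
most $-C/|\sigma|$ along some ray, with $C>0$. This contradicts the logarithmic
lower bound. So $\tilde\tau$ is holomorphic.

For $\delta\in\hG_{\rm local}$, the form $dZ_\delta=d\tilde Z_\delta$ is a
constant combination of the $da_i$ and $d\tilde Z_{m_i}$. It therefore lies in
the span of the $da_i$ throughout $U$, and (A3) finishes the proof.
\end{proof}

\section{Smooth manifold structure}\label{sec:smooth}

\subsection{The Ooguri--Vafa space}

On $\CC^2$ we use the Hopf functions
\begin{equation}\label{eq:hopf}
z=\tfrac i2w_1w_2,\qquad \theta=\tfrac12(|w_2|^2-|w_1|^2),\qquad
R=\sqrt{4|z|^2+\theta^2}=\tfrac12|w|^2.
\end{equation}
The fibers of $(z,\theta)$ are the orbits of the circle action
$\lambda\cdot w=(e^{-i\lambda}w_1,e^{i\lambda}w_2)$.

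\begin{constr}[$Q$]
The functions $(z,\theta,\arg w_2)$ identify $\{0<\theta<2\pi\}$ with
$\CC\times(0,2\pi)\times\TT$. Likewise $(z,\theta,-\arg(iw_1))$ identify
$\{-2\pi<\theta<0\}$ with $\CC\times(-2\pi,0)\times\TT$. Form $Q$ from
$\{|\theta|<2\pi\}\subset\CC^2$ by gluing these two open sets, using
$\theta\mapsto\theta+2\pi$ in the coordinates just given.
\end{constr}

The circle action descends to $Q$, with orbit map
$h=(z,\theta):Q\to\CC\times\TT$. The preimages of $\{\theta\ne\pi\}$ and
$\{\theta\neq0\}$ are the open sets $\{|\theta|<\pi\}$ and $\{0<\theta<2\pi\}$ of
$\CC^2$. Hence $Q$ is a Hausdorff manifold, and $h$ is proper and open. Away from
the origin $o$, the map $h$ is a principal circle bundle. At $o$ we have $dh=0$.

Where $z\ne0$, the gluing replaces $(\theta,\arg w_2)$ by
$(\theta+2\pi,\arg w_2-\arg z)$. So a branch of $\arg z$ determines a
$\TT$-valued function on $Q$,
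\begin{equation}\label{eq:mu}
\mu=\arg w_2+\frac{\theta-\pi}{2\pi}\arg z .
\end{equation}
Raising the branch by $2\pi$ adds $\theta-\pi$ to $\mu$, and acting by $\lambda$
adds $\lambda$.

\subsection{The space $\M_U$}

Let $\N=U\times\M'_{u_*}$, with points $(u,\psi)$. For $\gamma\in P$, put
$y_\gamma=(Z_\gamma(u),\psi_\gamma)\in\CC\times\TT$. By Lemma~\ref{lem:coords},
every frame gives local coordinates $a_i$, $\theta_i:=\psi_{e_i}$, $\psi_{m_i}$
on $\N$. (The last two groups are defined up to constants, by extending $d\psi$
linearly.)

\begin{constr}[$\M_U$]
Set
\[
E=\{(u,\psi,q)\in\N\times Q^P:\ h(q_\gamma)=y_\gamma(u,\psi)\text{ for all }\gamma\in P\},
\qquad \M_U=E/\TT^P,
\]
where $\lambda\in\TT^P$ acts by $q_\gamma\mapsto\lambda_\gamma\cdot q_\gamma$ and
$\psi_\delta\mapsto\psi_\delta-\sum_\gamma\avg{\delta,\gamma}\lambda_\gamma$. Let
$E^*$ be the part of $E$ over $U^*$.
\end{constr}

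Note that $q_\gamma=o$ exactly when $\gamma$ belongs to $S=S(u,\psi)$.

\begin{prop}\label{prop:M}\hfill
\begin{enumerate}[(a)]
\item $E$ is a manifold of dimension $4r+|P|$, in which $E^*$ is dense.
\item The stabilizer of $(u,\psi,q)$ is finite, and is dual to the cokernel of
\begin{equation}\label{eq:coker}
\hG_{u_*}\to\ZZ^S,\qquad\delta\mapsto(\avg{\delta,\gamma})_{\gamma\in S}.
\end{equation}
Thus $\M_U$ is a $4r$-dimensional orbifold, proper over $U$. It has no orbifold
points exactly when all of the maps \eqref{eq:coker} are onto.
\item The formula
\begin{equation}\label{eq:Phi}
\theta_\delta=\psi_\delta+\sum_{\gamma\in P}\avg{\delta,\gamma}\,\mu(q_\gamma)
\end{equation}
defines a map $\Phi:E^*\to\M'_U$, which induces a diffeomorphism
$E^*/\TT^P\cong\M'_U$.
\end{enumerate}
\end{prop}
\begin{proof}\hfill
\begin{enumerate}[(a)]
\item Take a frame with $S=\{e_1,\dots,e_k\}$. The linearized equations of $E$ are
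\begin{equation}\label{eq:TE}
da_i=d\theta_i=0\quad(i\le k),\qquad\quad q_\gamma^*dh=dy_\gamma\quad(\gamma\notin S).
\end{equation}
They are independent, since $h$ is a submersion away from $o$. The projection
$E\to\N$ is open because $h$ is, so $E^*$ is dense.
\item The stabilizer consists of those $\lambda\in\TT^S$ with
$\sum_\gamma\avg{\delta,\gamma}\lambda_\gamma=0$ for all $\delta$. This is the
dual of the cokernel. It is finite because $S$ is linearly independent in
$\Gamma$.
\item In \eqref{eq:Phi}, a single path from $u_*$ to $u$ is used both to
transport $\delta$ and to continue each $\arg Z_\gamma$. The result is a point
$\theta\in\M'_u$ with $\theta_\gamma=\psi_\gamma$ for $\gamma\in P$. Precede the
path by a loop. By \eqref{eq:mono}, the left side changes by
$\sum n_\gamma\avg{\delta,\gamma}(\theta_\gamma+\pi\avg{\delta,\gamma})$. The
right side changes by $\sum n_\gamma\avg{\delta,\gamma}(\theta_\gamma-\pi)$.
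These agree in $\TT$, since $j^2+j$ is even for $j\in\ZZ$. So $\Phi$ is well
defined.

Since \eqref{eq:Phi} can be solved for $\psi$, the map
$(u,\psi,q)\mapsto(u,\theta,q)$ identifies $E^*$ with the pullback to $\M'_U$ of
the principal $\TT^P$-bundle $(Q\setminus\{o\})^P$. The action leaves $\theta$
fixed, so the quotient is $\M'_U$.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}[Primitivity]\label{rem:primitive}
For a unimodular pairing, \eqref{eq:coker} is onto if and only if $S$ is a basis
of a primitive sublattice of $\Gamma$. This is (A5) as it is used in \cite{FZ},
where $\Gamma_{\rm light}$ is taken to be spanned by part of a basis of $\Gamma$.
In that setting $\M_U$ is a manifold.

For other pairings, \cite{FZ} uses a basis with
$\avg{\gamma_{m_i},\gamma_{e_j}}=p_i\delta_{ij}$ and with the light charges in
the span of the $\gamma_{e_i}$. Giving $\theta_{\gamma_{m_i}}/p_i$ the period
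$2\pi$ amounts to adjoining the charges $\gamma_{m_i}/p_i$ to $\hG$, which
replaces $\M'_U$ by a finite cover. The enlarged lattice is preserved by
\eqref{eq:mono}, satisfies (A1)--(A6), and is unimodular modulo $\Gamma_f$. So we
again obtain a manifold.
\end{rem}

\begin{rem}[The charts of \cite{FZ}]
At a given point of $E$, represent each $q_\gamma$, $\gamma\notin S$, with
$\theta\in[0,2\pi)$. Then $w_2\neq0$, and nearby we may use the corresponding
circle to impose $\arg w_2=0$. If $S=\emptyset$, then \eqref{eq:Phi} shows that
$\psi$ is the coordinate $\theta'$ of \cite[\S4.1]{FZ}, with each pair
$\pm\gamma$ counted once, as cancellation of the monodromy requires. In general
we are left with $\{h(q_\gamma)=y_\gamma,\ \gamma\in S\}/\TT^S$. In both cases of
Remark~\ref{rem:primitive}, this is the chart $H_S$ of \cite[\S4.3]{FZ}. So
$\M_U$ is the manifold considered there.
\end{rem}

\subsection{Gibbons--Hawking data}

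Given complex functions $a_i$ and real functions $\theta_i$, $1\le i\le n$, write
\[
Y_i(\zeta)=a_i/\zeta+i\theta_i+\zeta\bar a_i,\qquad
\eta_i(\zeta)=da_i/\zeta-\zeta\,d\bar a_i .
\]
We use $Y,\eta$ for the same expressions in $(z,\theta)$. For a real symmetric
matrix $V$ and real $1$-forms $\Theta_i$, define
\begin{equation}\label{eq:GH}
\GH(V,\Theta)=\frac i{4\pi}\sum_i\Big(\Theta_i+\sum_jV_{ij}\eta_j\Big)\wedge dY_i .
\end{equation}
This is linear in the pair $(V,\Theta)$. It will arise through the identity
\begin{equation}\label{eq:id}
\zeta^{-1}c\,da_j+\zeta\bar c\,d\bar a_j
=\Real c\;dY_j+i\,(\Imag c\;\eta_j-\Real c\;d\theta_j),\qquad c\in\CC.
\end{equation}

\begin{lem}\label{lem:GH}\hfill
\begin{enumerate}[(a)]
\item If $V>0$, then $\GH(V,\Theta)=\St(\alpha,\beta)$, where
$\alpha=2V^{1/2}da$ and $\beta=V^{-1/2}\Theta-iV^{1/2}d\theta$.
\item The form $\Theta^0=d\arg w_2+\frac12(\theta/R-1)\,d\arg z$ is a smooth
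connection form on $\CC^2\setminus\{0\}$, and
$\GH(\frac1{2R},\Theta^0)=\St(dw_1,dw_2)$.
\end{enumerate}
\end{lem}
\begin{proof}\hfill
\begin{enumerate}[(a)]
\item The $\zeta^{\pm2}$ terms of \eqref{eq:GH} vanish because $V$ is symmetric.
Both sides then have the shape \eqref{eq:family}, with
\[
4\pi\omega_+=2\,da^T\wedge(\Theta-iV d\theta),\qquad
4\pi\omega_3=2i\,da^T\wedge V d\bar a+d\theta^T\wedge\Theta .
\]
\item From \eqref{eq:hopf},
$|w|^2\Theta^0=|w_2|^2d\arg w_2-|w_1|^2d\arg w_1$. This gives the first claim,
and also $d\theta+i|w|^2\Theta^0=\bar w_2dw_2-\bar w_1dw_1$. With $V=|w|^{-2}$,
the covectors in (a) are therefore
\[
\begin{pmatrix}\alpha\\ \beta\end{pmatrix}
=\frac i{|w|}\begin{pmatrix}w_2&w_1\\ \bar w_1&-\bar w_2\end{pmatrix}
\begin{pmatrix}dw_1\\ dw_2\end{pmatrix}.
\]
This transformation lies in $SU(2)$, so it preserves $\St$.\qedhere
\end{enumerate}
\end{proof}

\noindent\underline{Notation:} For $z\neq0$, a ray from $0$ to $\infty$ is
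\emph{admissible} if it makes an acute angle with $\ell=-z\RR_+$. On such a ray
$|e^{Y(\xi)}|<1$, and $e^{Y(\xi)}$ decays exponentially at both ends, locally
uniformly in $z$ and in the ray. This justifies the contour rotations and
differentiations below. We parametrize $\ell$ by $\xi=-e^sz/|z|$, $s\in\RR$. Then
$d\xi/\xi=ds$ and
\[
F:=\frac1{e^{-Y(\xi)}-1}=\frac1{e^{t-i\theta}-1},\qquad
\text{where } t=\rho\cosh s,\quad\rho=2|z|.
\]
The two functions that will appear in the model are
\[
T(z,\theta)=-\log\frac{|z|}\pi+\int_\RR\Real F\,ds,\qquad
B(z,\theta)=\int_\RR t\Imag F\,ds .
\]

\begin{lem}\label{lem:T}\hfill
\begin{enumerate}[(a)]
\item $|T+\log(|z|/\pi)|\le\kappa(z)$.
\item The function $T-\pi/R$ and the $1$-form $(B+\theta-\pi\theta/R)\,d\arg z$
extend smoothly to $\CC\times(-2\pi,2\pi)$.
\item $T$ is smooth on $(\CC\times\TT)\setminus\{0\}$, tends to $+\infty$ at $0$,
and satisfies $T_{z\bar z}+T_{\theta\theta}=0$.
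\end{enumerate}
\end{lem}
\begin{proof}\hfill
\begin{enumerate}[(a)]
\item Since $t\ge\rho+\rho s^2/2$, we have
$|F|\le(e^t-1)^{-1}\le e^{-\rho s^2/2}/(e^\rho-1)$. Integrate in $s$.
\item Substitute $x=\rho\sinh s$, so that $t^2=x^2+\rho^2$ and $dx=t\,ds$:
\[
T=-\log\frac\rho{2\pi}+\int_0^\infty\frac{2\Real F}t\,dx,\qquad
B=\int_0^\infty2\Imag F\,dx .
\]
Call a function \emph{regular} if it is smooth in
$(\rho^2,\theta)\in[0,\infty)\times(-2\pi,2\pi)$. The integrals over $x\ge1$ are
regular, since there the integrands are smooth in $(\rho^2,\theta)$ and decay
exponentially with all derivatives. For $0\le x\le1$, write
\[
2F=G(t-i\theta)-1+\frac2{t-i\theta},\qquad G(\sigma)=\coth\frac\sigma2-\frac2\sigma,
\]
and take the three terms in turn.

The function $G$ is holomorphic for $|\Imag\sigma|<2\pi$, odd, and real on $\RR$.
So $t^{-1}\Real G(t-i\theta)$ and $\Imag G(t-i\theta)$ are real-analytic and even
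in $t$. They are thus analytic in $(t^2,\theta)$, and contribute regular terms.

The term $-1$ contributes $\log\rho-\log(1+\sqrt{1+\rho^2})$ to $T$, which
cancels the singularity $-\log\rho$. It contributes nothing to $B$.

Since $t^2+\theta^2=x^2+R^2$, the pole contributes
\[
\int_0^1\frac{2\,dx}{x^2+R^2}=\frac\pi R-\frac{2\arctan R}R
\]
to $T$, and $\theta$ times this to $B$. The last fraction is smooth in $R^2$.

Hence $T-\pi/R$ and $b=B+\theta-\pi\theta/R$ are regular. If $\rho=0$ and
$0<\theta<2\pi$, then $F=\partial_x\log(1-e^{i\theta-x})$, so that
$B=-2\arg(1-e^{i\theta})=\pi-\theta$ and $b=0$. As $b$ is odd in $\theta$, it
vanishes whenever $\rho=0$. Therefore $b/|z|^2$ is regular, and
$b\,d\arg z=(b/|z|^2)\Imag(\bar z\,dz)$ is smooth.
\item The first two claims follow from (b) and periodicity. Near a point with
$z\neq0$, we may write $\int F\,ds=\int(e^{-Y(\xi)}-1)^{-1}d\xi/\xi$ over a fixed
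admissible ray. As in Whittaker's formula for harmonic functions,
$\partial_z\partial_{\bar z}+\partial_\theta^2$ kills every holomorphic function
of $Y(\xi)$. It also kills $\log|z|$. The equation extends to $z=0$,
$\theta\neq0$ by continuity.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}[Positivity]\label{prop:pos}
Fix a frame and a nonzero $v\in\RR^r$. The continuous function
\[
f_v=v^T(\Imag\tilde\tau)v+\frac1{2\pi}\sum_{\gamma\in P,\ c_\gamma\cdot v\neq0}
(c_\gamma\cdot v)^2\,T(y_\gamma)\ :\ \N\to(-\infty,+\infty]
\]
is positive everywhere.
\end{prop}
\begin{proof}
Over $U'$, equation \eqref{eq:tau}, Lemma~\ref{lem:T}(a) and (A6) give
\[
f_v\ge v^T(\Imag\tau)v-\frac1{2\pi}\sum_{\gamma\in P}(c_\gamma\cdot v)^2\kappa(Z_\gamma)>0 .
\]
Let $D$ be as in (A6), and let $\epsilon>0$. The function
$f=f_v-\epsilon\sum|a_i|^2$ attains a finite minimum on $D\times\M'_{u_*}$, and
is smooth near the minimum point. Suppose that this point lies over the interior
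of $D$. Choose a nonzero vector $\sum\nu_i\partial_{a_i}$ tangent to $D$ there,
and set
\[
L=\sum_{i,j}\nu_i\bar\nu_j\,\partial_{a_i}\partial_{\bar a_j}
+\sum_{i,j}\nu_i\bar\nu_j\,\partial_{\theta_i}\partial_{\theta_j}.
\]
At the point, the first sum computes $\partial_\sigma\partial_{\bar\sigma}$ along
a holomorphic disc in $D$. The second adds the second derivatives in the torus
directions $\Real\nu$ and $\Imag\nu$. So $Lf\ge0$ there. On the other hand,
$L\Imag\tilde\tau=0$, and
$L\,T(y_\gamma)=|c_\gamma\cdot\nu|^2(T_{z\bar z}+T_{\theta\theta})=0$. Thus
$Lf=-\epsilon|\nu|^2<0$, a contradiction.

The minimum is therefore attained over $\partial D$. Letting $\epsilon\to0$, we
see that over $D$ the function $f_v$ is at least its minimum over $\partial D$,
which is positive. The sets $D$ cover $U$.
\end{proof}

\section{Model geometry}\label{sec:model}

\begin{defn}[$\varpi^{\rm model}$]
For $z\neq0$ and $\zeta\in\CC^\times$, let
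\[
I(z,\theta)=\int\frac{d\xi}\xi\,\frac{\xi+\zeta}{\xi-\zeta}\,\log\big(1-e^{Y(\xi)}\big),
\]
taken over a locally constant admissible ray that avoids $\zeta$. Locally on
$\M'_U$, set
\begin{align*}
\X^{\rm model}_\delta(\zeta)&=\X^{\rm sf}_\delta(\zeta)
\exp\Big(-\frac1{4\pi i}\sum_{\gamma\in P\sqcup(-P)}\avg{\delta,\gamma}\,I(Z_\gamma,\theta_\gamma)\Big),\\
\varpi^{\rm model}(\zeta)&=\frac1{8\pi}\avg{d\log\X^{\rm model}(\zeta)\wedge d\log\X^{\rm model}(\zeta)} .
\end{align*}
\end{defn}

The rays selected in \cite{FZ} are admissible. The next two results show that
$\varpi^{\rm model}$ does not depend on the rays, so it is a closed form on all of
$\M'_U$.

We begin with rank one. Locally on $\{z\neq0\}\subset Q$, put
\[
Y^{\rm OV}=\frac{z_D}\zeta+i\mu+\zeta\bar z_D-\frac{I(z,\theta)-I(-z,-\theta)}{4\pi i},
\qquad \varpi^{\rm OV}=\frac1{4\pi}\,dY^{\rm OV}\wedge dY(\zeta).
\]

\begin{prop}[Rank one]\label{prop:OV}
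The family $\varpi^{\rm OV}$ extends smoothly to $Q$. On $Q\setminus\{o\}$ it
equals $\GH(\frac T{2\pi},\Theta^{\rm OV})$ for a smooth connection form
$\Theta^{\rm OV}$. At $o$ it equals $\St(dw_1,dw_2)$.
\end{prop}
\begin{proof}
Let $\phi=\arg z$, and write $\equiv$ for equality modulo $dY(\zeta)$. The
identity
\[
\frac{\xi+\zeta}{\xi-\zeta}\,\big(dY(\xi)-dY(\zeta)\big)=-\eta(\zeta)-\eta(\xi)
\qquad\text{gives}\qquad
dI\equiv\int\frac{d\xi}\xi\,\frac{\eta(\zeta)+\eta(\xi)}{e^{-Y(\xi)}-1}.
\]
The pole at $\xi=\zeta$ has disappeared, so we may rotate the ray to $\ell$.
There $\eta(\xi)=\sinh s\,d\rho-it\,d\phi$, and the first term integrates to zero
because $F$ is even in $s$. Thus, with $\eta=\eta(\zeta)$,
\[
d\big[I(z,\theta)\big]\equiv\int_\RR F\,(\eta-it\,d\phi)\,ds,\qquad
d\big[I(-z,-\theta)\big]\equiv\int_\RR\bar F\,(-\eta-it\,d\phi)\,ds .
\]
The difference of the two is $2(T+\log|z/\pi|)\,\eta+2B\,d\phi$. Since
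$dz_D=\frac1{2\pi i}\log(z/\pi)\,dz$, identity \eqref{eq:id} gives
\[
d(z_D/\zeta+\zeta\bar z_D)\equiv-\frac i{2\pi}\big(\log|z/\pi|\,\eta+\phi\,d\theta\big).
\]
Combining these with the differential of \eqref{eq:mu}, we find
\[
dY^{\rm OV}\equiv i\Big(\Theta^{\rm OV}+\frac T{2\pi}\,\eta\Big),\qquad
\Theta^{\rm OV}=d\arg w_2+\frac{B+\theta-\pi}{2\pi}\,d\phi .
\]
The form $\Theta^{\rm OV}$ is invariant under the gluing that defines $Q$, and
$\varpi^{\rm OV}=\GH(\frac T{2\pi},\Theta^{\rm OV})$ where $z\ne0$.

Now work on $\{|\theta|<2\pi\}\subset\CC^2$, which maps onto $Q$ by a local
diffeomorphism. By Lemma~\ref{lem:T}(b), the differences
$\frac T{2\pi}-\frac1{2R}$ and $\Theta^{\rm OV}-\Theta^0$ are pulled back from a
smooth function and a smooth $1$-form on $\CC\times(-2\pi,2\pi)$. By linearity of
$\GH$ and Lemma~\ref{lem:GH}(b),
\[
\varpi^{\rm OV}=\St(dw_1,dw_2)+(z,\theta)^*(\text{a smooth family of $2$-forms}).
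\]
This is smooth, and the last term vanishes at $o$ because $dz=d\theta=0$ there.
\end{proof}

\begin{lem}[Superposition]\label{lem:sum}
In any frame, we have on $E^*$
\begin{equation}\label{eq:sum}
\Phi^*\varpi^{\rm model}=\GH(\Imag\tilde\tau,\tilde\Theta)+\sum_{\gamma\in P}q_\gamma^*\varpi^{\rm OV},
\qquad\tilde\Theta_i=d\psi_{m_i}-\sum_j\Real\tilde\tau_{ij}\,d\theta_j .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:Z} and \eqref{eq:Phi},
\[
\Phi^*d\log\X^{\rm model}_\delta
=\zeta^{-1}d\tilde Z_\delta+i\,d\psi_\delta+\zeta\,d\overline{\tilde Z_\delta}
+\sum_{\gamma\in P}\avg{\delta,\gamma}\,q_\gamma^*dY^{\rm OV}.
\]
For $\delta=e_i$ this is $dY_i$. So by \eqref{eq:pairing},
$\Phi^*\varpi^{\rm model}=\frac1{4\pi}\sum_i\Phi^*d\log\X^{\rm model}_{m_i}\wedge dY_i$.
The first three terms above give $\GH(\Imag\tilde\tau,\tilde\Theta)$, by
\eqref{eq:id} and the symmetry of $\tilde\tau$. The term indexed by $\gamma$
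gives $q_\gamma^*\varpi^{\rm OV}$, because $\sum_ic_{\gamma,i}\,dY_i=q_\gamma^*dY$
on $E$.
\end{proof}

\begin{thm}[Model hyper-K\"ahler geometry]\label{thm:main}
Assume \textup{(A1)--(A6)}. The family $\varpi^{\rm model}(\zeta)$ extends
smoothly from $\M'_U$ to $\M_U$. It has the shape \eqref{eq:family}, where
$\omega_1,\omega_2,\omega_3$ are the K\"ahler forms of a positive-definite
hyper-K\"ahler metric on $\M_U$.
\end{thm}

At orbifold points, if there are any, the statement refers to the uniformizing
charts, which are slices for the action on $E$.

\begin{proof}
By Lemma~\ref{lem:coords} and Proposition~\ref{prop:OV}, the right side of
\eqref{eq:sum} is a smooth family $\widehat\varpi$ on all of $E$. It is closed,
independent of the frame and $\TT^P$-invariant, and its contraction with any
vector tangent to an orbit is zero. Indeed, all of these properties hold on the
dense set $E^*$. So it descends to a smooth closed family on $\M_U$ that extends
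$\varpi^{\rm model}$. By Corollary~\ref{cor:criterion}, it remains to show that
this family is standard at each point.

Fix $(u,\psi,q)\in E$, and take a frame with $S=S(u,\psi)=\{e_1,\dots,e_k\}$,
where possibly $k=0$. For $\gamma\in S$, let $w_{\gamma,1},w_{\gamma,2}$ be the
coordinates of $q_\gamma$ near $o$. By \eqref{eq:TE}, the following covectors,
with the complex ones split into real and imaginary parts, are a basis of the
cotangent space of $E$:
\begin{equation}\label{eq:basis}
dw_{\gamma,1},\,dw_{\gamma,2}\ \ (\gamma\in S);\qquad
da_i,\,d\theta_i\ \ (i>k);\qquad d\psi_{m_i}\ \ (1\le i\le r);\qquad
q_\gamma^*\Theta^{\rm OV}\ \ (\gamma\notin S).
\end{equation}
Also by \eqref{eq:TE}, $dY_i=\eta_i=0$ at this point for $i\le k$. Insert
Proposition~\ref{prop:OV} into \eqref{eq:sum}, using
$q_\gamma^*dY=\sum_ic_{\gamma,i}dY_i$ and
$q_\gamma^*\eta=\sum_ic_{\gamma,i}\eta_i$. At the chosen point we obtain
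\[
\widehat\varpi=\sum_{\gamma\in S}\St(dw_{\gamma,1},dw_{\gamma,2})+\GH(V,\Theta),
\]
where the last term involves only the indices $i,j>k$, and
\[
V_{ij}=\Imag\tilde\tau_{ij}+\frac1{2\pi}\sum_{\gamma\notin S}c_{\gamma,i}c_{\gamma,j}T(y_\gamma),
\qquad
\Theta_i=\tilde\Theta_i+\sum_{\gamma\notin S}c_{\gamma,i}\,q_\gamma^*\Theta^{\rm OV}.
\]
If $v\neq0$ has $v_1=\dots=v_k=0$, then $c_\gamma\cdot v=0$ for all
$\gamma\in S$. So $v^TVv=f_v(u,\psi)$, which is positive by
Proposition~\ref{prop:pos}. Hence $\GH(V,\Theta)=\St(\alpha,\beta)$ as in
Lemma~\ref{lem:GH}(a).

The real and imaginary parts of $dw_{\gamma,1},dw_{\gamma,2}$ ($\gamma\in S$) and
$\alpha_i,\beta_i$ ($i>k$) are $4r$ real covectors. They are independent by
\eqref{eq:basis}, since $\Theta_i$ is $d\psi_{m_i}$ plus terms containing no
$d\psi_{m_j}$. Their common kernel is thus the kernel of the family
$\widehat\varpi$, and has dimension $|P|$. It contains the $|P|$-dimensional
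tangent space of the orbit, so the two coincide. The $4r$ covectors therefore
descend to a basis of the cotangent space of $\M_U$, and the family is standard.
\end{proof}

\begin{ex}[Ooguri--Vafa with $p>1$]\label{ex:p}
Take $\B=U=\{|a|<2\}\subset\CC$, $\Gamma_f=0$, $\avg{\gamma_m,\gamma_e}=p$,
$P=\{\gamma_e\}$, $Z_{\gamma_e}=a$ and $Z_{\gamma_m}=p\,z_D(a)$. Assumptions
(A1)--(A5) hold with $\hG_{\rm light}=\hG_{\rm local}=\ZZ\gamma_e$. So does (A6),
in its original form, with $U'=\{1<|a|<2\}$ and $D$ a disc: on $U'$ we have
$\Imag\tau=\frac1{2\pi}\log\frac\pi{|a|}>0.07$ and $\frac1{2\pi}\kappa(a)<0.05$.

Here $E=\{q\in Q:|z|<2\}\times\TT$, and the circle acts on the second factor with
weight $-p$. Hence
\[
\M_U=\{q\in Q:|z|<2\}/\ZZ_p .
\]
The point $[o]$ has a neighborhood that is a cone on the lens space $S^3/\ZZ_p$.
By Theorem~\ref{thm:main}, this neighborhood is also what metric completion
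produces, so no other choice of chart at that point gives a hyper-K\"ahler
manifold. The condition in Proposition~\ref{prop:M}(b) is therefore needed for
smoothness. The same singularity is familiar from the three-dimensional Coulomb
branch of a hypermultiplet of charge $p$; see \cite[\S2]{Lamouret}.
\end{ex}

\end{document}
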